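\documentclass[aps,pra,onecolumn,nopacs]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Isym}{I_{\mathrm{sym}}}
\newcommand{\Istar}{I_{\star}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Two measurements per party detect the genuine multipartite nonlocality of almost all pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every genuinely multipartite entangled (GME) pure state is now known to be genuinely multipartite nonlocal, through a Bell test whose size depends on the state. We study what can be achieved with one fixed inequality and two binary measurements per party, the smallest possible scenario. For any number of parties and any finite local dimensions, we prove that almost all pure states violate the centred inequality of Curchod, Almeida and Ac\'in, and do so through an exact Hardy paradox. The same holds for almost all states within each class of GME states connected by invertible local operations. Consequently, \emph{every} GME pure state violates this inequality after local filters that succeed with probability arbitrarily close to one. We also disprove the conjecture that the symmetric inequality of the same authors detects all GME pure states. A random state of $n$ qubits violates it with probability at most $e^{-n^2/8+O(n\ln n)}$. Moreover, the totally antisymmetric state of $n\geq6$ parties violates none of the inequalities of this construction with a CHSH seed, whatever the weights. This state also refutes, in higher dimensions, the conjecture of Chen \emph{et al.} that all GME pure states pass their Hardy test.
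\end{abstract}

\maketitle

\section{Introduction}

Distant observers who measure an entangled system can obtain statistics that no classical common cause explains~\cite{Bell}. For two parties in a pure state, entanglement is all that is needed, and the test can always be the same: by Gisin's theorem, every such entangled state violates the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH,Gisin}. The theorem thus contains two statements. One is the equivalence of entanglement and nonlocality. The other is that a single inequality, with two binary measurements per party, reveals it.

Both statements extend to many parties if the aim is only to exclude fully local models~\cite{PR,GG,Yu12}. Such a test may, however, be passed thanks to just two of the observers. To certify that all of them take part, one must also exclude models in which the parties split into two groups with arbitrary no-signalling correlations inside each group~\cite{Svetlichny,Gallego,Bancal}. Correlations that resist these models are genuinely multipartite nonlocal (GMNL), and they can only come from genuinely multipartite entangled (GME) states. Finding genuine $n$-party inequalities that all pure entangled states violate is one of the problems listed by Gisin in Ref.~\cite{GisinQ}.

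The first statement has recently been settled in this setting. After results for networks and for several copies of a state~\cite{CPV}, and for stabilizer states~\cite{MA}, Li, Scholin and Zhang proved that one copy of any GME pure state is GMNL~\cite{LSZ}. In their construction both the inequality and the number of measurements depend on the state.

Much less is known about the second statement. With two measurements per party, GMNL has been established for three parties~\cite{YuOh,SMA} and for special families, such as permutation-symmetric states of $n$ qubits~\cite{Chen} and GHZ-like states~\cite{CAA}. Two conjectures, supported by numerics for three and four qubits, address the general case. Chen \emph{et al.} conjectured that all GME pure states pass their Hardy-type test~\cite{Chen}. Curchod, Almeida and Ac\'in built a symmetric inequality $\Isym$ and a centred inequality, here called $\Istar$, from a CHSH seed, and conjectured that $\Isym$ detects all GME pure states~\cite{CAA}.

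In this work we show that one fixed two-setting inequality detects almost all pure states, for any number of parties and any finite local dimensions. The inequality is $\Istar$. We first give a criterion, in terms of the closest product state, for passing the Hardy test and hence violating $\Istar$ (Theorem~\ref{thm:criterion}). We then prove that any GME pure state meets the criterion after almost any local filter, however weak (Theorem~\ref{thm:generic}). For almost all states, this reduces the state-dependent number of settings of Ref.~\cite{LSZ} to the minimum of two.

We also show that both conjectures fail as stated. The totally antisymmetric state never passes the Hardy test, and for $n\geq6$ it violates no inequality of the CHSH-seeded construction (Theorem~\ref{thm:anti}). The failure of $\Isym$ is moreover typical and already occurs for qubits (Theorem~\ref{thm:haar}): a random state of many qubits violates $\Istar$ with probability one, and $\Isym$ with vanishing probability. We do not decide whether every state in the exceptional set of measure zero can be detected, without filters, by some other two-setting inequality.

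\section{The tripartite scenario}

The idea of our method is easiest to see with three observers $A_1,A_2,A_3$, each with an input $x_i\in\{0,1\}$ and an output $a_i\in\{0,1\}$. Their distribution is biseparable if it is a mixture of products $P(a_ia_j|x_ix_j)P(a_k|x_k)$ whose two-party factor is no-signalling. The seed of Ref.~\cite{CAA} is the CHSH inequality in the form
\begin{equation}
P(00|00)-P(10|10)-P(01|01)-P(00|11)\leq0 .
\end{equation}
Applying it to the pairs $A_1A_2$ and $A_1A_3$ leads to the centred inequality
\begin{equation}\label{star3}
P(000|000)-2P(100|100)-P(010|010)-P(001|001)-P(000|110)-P(000|101)\leq0 ,
\end{equation}
which holds for all biseparable distributions.

We look for measurements that cancel the five negative terms. Three of them vanish if each party's second measurement projects onto the state that the first measurements of the others prepare for it. The last two terms then impose one equation for each pair. These equations are coupled, because the state of each pair depends on the measurement of the third party.

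The equations decouple near the closest product state. If this state is $\ket{000}$, a three-qubit state has no single excitations~\cite{CHS}:
\begin{equation}
\ket\psi\propto\ket{000}+b_{12}\ket{110}+b_{13}\ket{101}+b_{23}\ket{011}+b_{123}\ket{111}.
\end{equation}
Let $A_2$ and $A_3$ project onto vectors close to $\ket0$, and use a basis adapted to these vectors. If $A_1$ also projects close to $\ket0$, party $A_j$ is left in a state $\ket0+c_j\ket1$ with $c_j$ small. If $A_1$ projects close to $\ket1+\varepsilon\ket0$ instead, $A_j$ is left close to $\varepsilon\ket0+b_{1j}\ket1$. The equation for the pair $A_1A_j$ says that these two states are orthogonal, which to first order reads $c_j=-\varepsilon/b_{1j}^*$. The $c_j$ are the components of the gradient of the overlap with $\ket\psi$, and near a nondegenerate maximum a gradient takes every small value. We now make this argument exact, for any number of parties and any dimension.

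\section{The general multipartite scenario}

Consider $n\geq3$ parties with binary inputs and outputs. A distribution $P(\vec a|\vec x)$ is \emph{biseparable} if it is a mixture of products $P(\vec a_g|\vec x_g)P(\vec a_{\bar g}|\vec x_{\bar g})$ of no-signalling distributions, where the bipartition $g|\bar g$ may vary from term to term. Otherwise it is GMNL. A pure state in $\mathcal H_1\otimes\dots\otimes\mathcal H_n$, with $2\leq\dim\mathcal H_j<\infty$, is GME if it is not a product across any bipartition. Measurements are arbitrary two-outcome POVMs on one copy of the state.

Two settings per party are necessary. A party with a single measurement, or with two commuting ones, can be measured at the source, and the resulting distribution is biseparable.

We write $1_i$ and $1_i1_j$ for the strings with ones at the indicated positions and zeros elsewhere, and set
\begin{equation}
P_0=P(\vec0|\vec0),\qquad C_{ij}=P(1_i|1_i)+P(1_j|1_j)+P(\vec0|1_i1_j).
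\end{equation}
The seed lifted to the pair $A_iA_j$ is then $P_0-C_{ij}\leq0$. It holds for any product across a bipartition that separates $i$ from $j$.

\section{Bell inequalities for genuine multipartite nonlocality}

The construction of Ref.~\cite{CAA} adds lifted seeds and subtracts a multiple of $P_0$. With arbitrary weights $\mu_{ij}=\mu_{ji}\geq0$ it gives
\begin{equation}\label{Imu}
I_\mu=\sum_{i<j}\mu_{ij}\,(P_0-C_{ij})-\beta P_0 .
\end{equation}
We call $I_\mu$ \emph{valid} if $I_\mu\leq0$ for all biseparable distributions. Theorem 3 of Ref.~\cite{CAA} states that the following two expressions, associated with the star and with the complete graph, are valid for all $n\geq3$:
\begin{equation}
\Istar=P_0-\sum_{j=2}^nC_{1j},\qquad \Isym=(n-1)P_0-\sum_{i<j}C_{ij}.
\end{equation}
The Hardy test of Chen \emph{et al.}~\cite{Chen}, which generalises Hardy's paradox~\cite{Hardy}, is up to a relabelling of outcomes
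\begin{equation}\label{hardy}
P_0>0,\qquad P(1_j|1_j)=0\quad(1\leq j\leq n),\qquad P(\vec0|1_11_j)=0\quad(2\leq j\leq n).
\end{equation}
A state that passes it gives $\Istar=P_0>0$. It also violates the finer inequality of Refs.~\cite{Chen,SMA},
\begin{equation}\label{J}
J=P_0-\sum_{j=1}^nP(1_j|1_j)-\sum_{j=2}^nP(\vec0|1_11_j)\leq0 .
\end{equation}
Unlike the equalities in \eqref{hardy}, these violations survive a sufficiently small amount of noise.

For the negative results we need a bound that covers all choices of weights.

\begin{lemma}\label{lem:beta}
Let $W=\sum_{i<j}\mu_{ij}$. If $I_\mu$ is valid, then for every distribution
\begin{equation}\label{betabound}
I_\mu\leq\frac{2W}{n}P_0-\sum_{i<j}\mu_{ij}C_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_k$ output $a_k=x_k$. Let the other parties output a uniformly random string of parity $\bigoplus x_ix_j$, where the sum runs over the pairs not containing $k$. This distribution is biseparable and has $P_0>0$. It gives $C_{ij}=0$ for pairs not containing $k$, and $C_{kj}=P_0$. Validity therefore requires $\beta\geq W-\sum_{j\neq k}\mu_{kj}$. Averaging over $k$ gives $\beta\geq W-2W/n$, which is \eqref{betabound}.
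\end{proof}

\section{Detection of genuine multipartite nonlocality in pure states}

For a product $u=u_1\otimes\dots\otimes u_n$ of unit vectors, let $u_{\hat\jmath}$ and $u_{\widehat{jk}}$ be the products with the indicated factors omitted. Define the overlap and the conditional vectors
\begin{equation}
f(u)=\braket{u}{\psi},\qquad \phi_j(u)=\braket{u_{\hat\jmath}}{\psi}\in\mathcal H_j .
\end{equation}
We call a product vector $w$ \emph{stationary} if $f(w)\neq0$ and $\phi_j(w)=f(w)w_j$ for all $j$. These are the critical points of $\ln|f|^2$. In particular, a closest product state, that is, a maximiser of $|f|$, is stationary. Around a stationary vector the state has no single excitations,
\begin{equation}\label{expansion}
\frac{\ket\psi}{f(w)}=\ket w+\sum_{j<k}\ket{b_{jk}}\ket{w_{\widehat{jk}}}+\cdots,\qquad b_{jk}\in w_j^\perp\otimes w_k^\perp ,
\end{equation}
where the omitted terms have at least three parties in the spaces $w_j^\perp$. This expansion~\cite{CHS} was used for standard nonlocality in Ref.~\cite{Yu12} and for symmetric states in Ref.~\cite{Chen}. On tuples $z=(z_1,\dots,z_n)$ with $z_j\in w_j^\perp$, define the real-linear map
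\begin{equation}
(\B z)_j=\sum_{k\neq j}\braket{z_k}{b_{jk}}\in w_j^\perp ,
\end{equation}
where $b_{kj}=b_{jk}$ and the bra acts on party $k$. We call a stationary vector \emph{regular} if
\begin{enumerate}
\item[(R1)] $b_{1j}\neq0$ for all $j\geq2$, and
\item[(R2)] $\B z=z$ only for $z=0$.
\end{enumerate}
For qubits the $b_{jk}$ are numbers. They form a symmetric matrix with zero diagonal, and (R2) says that $1$ is not one of its singular values. For two qubits, (R1) and (R2) reduce to Hardy's condition that the state be neither product nor maximally entangled.

\begin{theorem}\label{thm:criterion}
A pure state with a regular product vector passes the Hardy test \eqref{hardy}, and hence violates $\Istar\leq0$. Each measurement can be taken to consist of a rank-one projector and its complement.
\end{theorem}

\begin{proof}
By (R1), and since finitely many proper subspaces do not cover $w_1^\perp$, there is a unit vector $t\in w_1^\perp$ with $\braket{t}{b_{1j}}\neq0$ for all $j\geq2$. For small $z$, put
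\begin{equation}\label{chart}
u_j=\frac{w_j+z_j}{\|w_j+z_j\|},\qquad Q_j=\id-\ket{u_j}\bra{u_j},\qquad t'=Q_1t .
\end{equation}
Define vectors in $u_j^\perp$, depending smoothly on $z$, by
\begin{equation}
c_j=\frac{\phi_j(u)}{f(u)}-u_j\quad(j\geq1),\qquad
e_j=\frac{Q_j\braket{t'\otimes u_{\widehat{1j}}}{\psi}}{f(u)}\quad(j\geq2).
\end{equation}
At $z=0$ we have $e_j=\braket{t}{b_{1j}}\neq0$. From \eqref{expansion}, $f(u)=f(w)[1+O(\|z\|^2)]$ and $\phi_j(u)=f(w)[w_j+(\B z)_j+O(\|z\|^2)]$, so that
\begin{equation}\label{clinear}
c_j=(\B z)_j-z_j+O(\|z\|^2).
\end{equation}

For real $\varepsilon$, consider the equations
\begin{equation}\label{system}
c_1=0,\qquad c_j+\varepsilon\,(1+\|c_j\|^2)\,\frac{e_j}{\|e_j\|^2}=0\quad(j\geq2).
\end{equation}
The $j$th left-hand side lies in $u_j^\perp$, and the orthogonal projection from $u_j^\perp$ to $w_j^\perp$ is injective. After these projections, \eqref{system} is an equivalent system with values in the space of tuples $z$. It is satisfied at $(z,\varepsilon)=(0,0)$. By \eqref{clinear} its derivative in $z$ at that point is $\B-\id$, which is invertible by (R2). The implicit function theorem gives a solution $z$ for every small $\varepsilon>0$. Fix one.

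Since $c_1=0$, we have $\phi_1(u)=f(u)u_1$, and therefore $\braket{t'}{\phi_1(u)}=0$. Let $s=t'+\varepsilon u_1$. For $j\geq2$ it follows that
\begin{equation}
\xi_j:=\frac{\braket{s\otimes u_{\widehat{1j}}}{\psi}}{f(u)}=e_j+\varepsilon(u_j+c_j).
\end{equation}
This vector is nonzero because $\braket{u_j}{\xi_j}=\varepsilon$. Let outcome $0$ correspond to the projector onto the following vectors:
\begin{equation}
A_1:\ \ s\ \ (x_1=0),\quad u_1\ \ (x_1=1);\qquad\quad A_j:\ \ u_j\ \ (x_j=0),\quad \xi_j\ \ (x_j=1).
\end{equation}
When all other parties have input and output $0$, party $A_1$ is left in the direction of $u_1$, and $A_j$ in the direction of $\xi_j$. Hence $P(1_j|1_j)=0$ for all $j\geq1$. Next, $P(\vec0|1_11_j)$ is proportional to $|\braket{\phi_j(u)}{\xi_j}|^2$, and by \eqref{system}
\begin{equation}
\braket{u_j+c_j}{\xi_j}=\braket{c_j}{e_j}+\varepsilon(1+\|c_j\|^2)=0 .
\end{equation}
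Finally, $P_0=\varepsilon^2|f(u)|^2/(\|t'\|^2+\varepsilon^2)>0$.
\end{proof}

Both conditions can fail for a GME state. For instance, all $b_{jk}$ vanish at the closest product states of the GHZ state. Our main result is that such failures are removed by almost every local change of the state. Write $K=K_1\otimes\dots\otimes K_n$ with each $K_j$ invertible. The normalised vectors $K\ket\psi$ form the class of $\ket\psi$ under stochastic local operations and classical communication (SLOCC)~\cite{DVC}.

\begin{theorem}\label{thm:generic}
Let $\ket\psi$ be any GME pure state of $n\geq3$ parties with finite local dimensions. For all $(K_1,\dots,K_n)$ outside a set of Lebesgue measure zero, every stationary product vector of $K\ket\psi$ is regular. In particular, the normalised state $K\ket\psi$ passes the Hardy test and violates $\Istar\leq0$.
\end{theorem}

\begin{proof}
We give the outline here and the complete argument in Appendix~\ref{app:generic}. Applying $K$ amounts to keeping $\ket\psi$ and changing the inner product on each local space. By varying these inner products one can change the gradient of $\ln|f|^2$ at any given point in any direction. Sard's theorem then shows that, for almost all $K$, all critical points are nondegenerate, which is (R2). The same freedom moves the critical points off any fixed set of measure zero. Condition (R1) fails only at product vectors that leave some pair $A_1A_j$ unentangled, and for a GME state these form such a set.
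\end{proof}

\begin{corollary}\label{cor:ae}
For any $n\geq3$ and any finite local dimensions, almost all pure states pass the Hardy test. The states that violate $\Istar\leq0$ form an open dense set of full measure. Likewise, in a tensor network of fixed shape with one tensor per party, almost every choice of tensors that gives a GME state gives one that passes the test.
\end{corollary}

\begin{proof}
Let $\theta$ denote either the vector of amplitudes or the list of tensor entries. In both cases $K$ acts on $\theta$ by an invertible linear map, with $\psi(K\theta)=K\psi(\theta)$. Let $N$ be the set of $\theta$ for which $\psi(\theta)$ is GME and has no regular vector. It is measurable: GME is an open condition, and so is the existence of a regular vector, since nondegenerate critical points persist under perturbation.

For each $\theta$, the set $\{K:K\theta\in N\}$ is null. It is empty if $\psi(\theta)$ is not GME, and otherwise Theorem~\ref{thm:generic} applies. By Fubini's theorem, $K^{-1}N$ is null for some $K$, so $N$ is null. Almost all vectors are GME, which gives the first claim. The violating set is open by continuity of $\Istar$, and it is dense because it has full measure.
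\end{proof}

\begin{corollary}\label{cor:filter}
For every GME pure state and every $0<\eta<1$, there are local filters, jointly successful with probability at least $1-\eta$, after which the state passes the Hardy test and violates $\Istar\leq0$.
\end{corollary}

\begin{proof}
The conditions $(1-\eta/n)\id<K_j^\dagger K_j<\id$ define a nonempty open set, so they hold for some $K$ allowed by Theorem~\ref{thm:generic}. The success probability is $\|K\psi\|^2\geq(1-\eta/n)^n\geq1-\eta$.
\end{proof}

Corollary~\ref{cor:ae} concerns ordinary Bell tests. Corollary~\ref{cor:filter} concerns the sequential scenario of hidden nonlocality~\cite{Popescu,GisinFilter,GallegoSeq,Bowles}, in which the filters act before the inputs are chosen. Conditioning a biseparable model on such local outcomes leaves it biseparable, so the violation excludes biseparable models of the two-step experiment. The fraction of discarded rounds can be made as small as desired, although the violation may shrink with it.

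\section{Pure states that escape detection}

We first show that the exceptional set of Theorem~\ref{thm:generic} cannot be removed, and that no choice of weights in \eqref{Imu} repairs this. Consider the totally antisymmetric state of $n$ systems of dimension $n$,
\begin{equation}
\ket{\mathcal A_n}=\frac{1}{\sqrt{n!}}\sum_{\pi\in S_n}\mathrm{sgn}(\pi)\ket{\pi(1)\dots\pi(n)} .
\end{equation}

\begin{theorem}\label{thm:anti}
The state $\ket{\mathcal A_n}$ is GME, and for all measurements and all pairs it satisfies $C_{ij}\geq P_0/3$. Consequently it does not pass the Hardy test for any $n\geq3$, it does not violate $\Istar\leq0$ for $n\geq4$, and for $n\geq6$ it violates no valid inequality $I_\mu\leq0$. In particular, it does not violate $\Isym\leq0$ for $n\geq6$.
\end{theorem}

\begin{proof}
Any outcomes of $n-2$ parties leave the remaining pair in a mixture of singlets. A singlet admits no Hardy paradox~\cite{Hardy}, and Appendix~\ref{app:anti} proves the quantitative form $C_{ij}\geq P_0/3$, together with the GME property. The bound contradicts \eqref{hardy}. It also gives $\Istar\leq[1-(n-1)/3]P_0$ and, by Lemma~\ref{lem:beta}, $I_\mu\leq(2/n-1/3)WP_0$.
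\end{proof}

This disproves the conjecture of Ref.~\cite{CAA}, and that of Ref.~\cite{Chen} for arbitrary local dimensions. The two failures are of a different nature. By Corollary~\ref{cor:ae}, the Hardy test fails only on a set of measure zero. The symmetric inequality instead misses most states of many qubits, and so does any unweighted inequality of the form \eqref{Imu} that involves too many pairs.

\begin{theorem}\label{thm:haar}
Let $n\geq80$, and let $I_\mu$ be valid, with $\mu_{ij}=1$ for $m$ pairs and $\mu_{ij}=0$ for the others. The probability that a Haar-random pure state of $n$ qubits violates $I_\mu\leq0$, for some choice of measurements, is at most
\begin{equation}\label{haarbound}
2\,(33n^2)^{8n}\,e^{-m/4}.
\end{equation}
For $\Isym$ this is $e^{-n^2/8+O(n\ln n)}$, and it is smaller than one for $n\geq1200$.
\end{theorem}

\begin{proof}
The full proof is in Appendix~\ref{app:haar}. The measurements single out a product basis, and we show that $C_{ij}<P_0$ is possible only if the amplitude with parties $i$ and $j$ excited has negative real part in this basis. By Lemma~\ref{lem:beta}, a violation needs this for all but fewer than $2m/n$ of the $m$ pairs. For a random state and a fixed basis, such an alignment has probability exponentially small in $m$. Only $e^{O(n\ln n)}$ bases need to be examined.
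\end{proof}

Random states are GME with probability one, so Theorem~\ref{thm:haar} gives qubit counterexamples to the conjecture of Ref.~\cite{CAA}. We have not optimised the threshold on $n$. The proof shows that these states have a whole neighbourhood with no violation, so weak filters do not help either. What matters is the number of pairs: the $n-1$ pairs of the star detect almost all states, while $Cn\ln n$ or more equally weighted pairs, for a large enough constant $C$, detect a vanishing fraction of them.

\section{Conclusion}

We have shown that one Bell inequality with two binary measurements per party reveals the genuine multipartite nonlocality of almost all pure states, for any number of parties and any finite local dimensions. The same is true within each SLOCC class of GME states, so every GME pure state is detected after an arbitrarily weak local filter. The symmetric inequality, which had been proposed for this role, misses most states of many qubits. The antisymmetric states show that no inequality of the form \eqref{Imu} detects all GME pure states without filters when $n\geq6$.

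The exceptional states are GMNL by Ref.~\cite{LSZ}, and it remains open whether two settings always suffice for them. Our counterexamples do not cover the finer inequality \eqref{J}, and they leave open whether every GME state of \emph{qubits} passes the Hardy test. It would also be interesting to find the smallest number of qubits for which $\Isym$ fails, and to determine the size of the violation of $\Istar$ for typical states.

\appendix

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

Let $X$ be the product of the projective spaces of $\mathcal H_1,\dots,\mathcal H_n$. Let $Z\subset X$ be the set of $w$ such that, for some $j\geq2$, the two-party vector $\braket{w_{\widehat{1j}}}{\psi}$ has Schmidt rank at most one. The next lemma is a form of the observation of Popescu and Rohrlich~\cite{PR,GG} that entanglement can be localised on a pair. We include a proof.

\begin{lemma}\label{lem:Z}
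If $\ket\psi$ is GME, then $Z$ has measure zero.
\end{lemma}

\begin{proof}
Fix $j$, and let $y_k$ be the vector of complex-conjugated coordinates of $w_k$. The overlap is the multilinear polynomial $f=y_1^TMy_j$, where $M\neq0$ is a matrix of polynomials in the other $y_k$. It suffices to show that some $2\times2$ minor of $M$ is a nonzero polynomial.

Suppose that all these minors vanish. Divide a nonzero column of $M$ by the greatest common divisor of its entries, and call the result $\ell$. Every column of $M$ equals $(p/q)\ell$ for some coprime polynomials $p,q$. Then $q$ divides all entries of $\ell$, so it is constant. Hence $M=\ell r^T$ with $r$ polynomial, and $f=(y_1^T\ell)(r^Ty_j)$.

Since $f$ is homogeneous of degree one in each $y_k$, both factors are homogeneous in $y_k$, with degrees adding to one. Each party therefore appears in exactly one factor, and linearly. Thus $\ket\psi$ is a product across a bipartition separating $1$ from $j$, a contradiction.
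\end{proof}

\emph{The conditions (R1) and (R2).} At a stationary vector, \eqref{expansion} gives
\begin{equation}
\braket{w_{\widehat{1j}}}{\psi}=f(w)\,(w_1\otimes w_j+b_{1j}).
\end{equation}
As $b_{1j}\in w_1^\perp\otimes w_j^\perp$, this vector has Schmidt rank one exactly when $b_{1j}=0$. So (R1) is equivalent to $w\notin Z$. In the coordinates \eqref{chart},
\begin{equation}
\ln|f(u)|^2=\ln|f(w)|^2+\re\sum_j\braket{z_j}{(\B z)_j-z_j}+O(\|z\|^3).
\end{equation}
The map $\B$ is symmetric for the real inner product $\re\sum_j\braket{z_j}{z_j'}$. So (R2) is equivalent to the nondegeneracy of the Hessian of $\ln|f|^2$ at $w$.

\emph{Filters as inner products.} For product vectors that are not necessarily normalised, put $w_j=K_j^\dagger v_j$ and $\Gamma_j=(K_j^\dagger K_j)^{-1}$. Then
\begin{equation}
\ln\frac{|\bra vK\ket\psi|^2}{\prod_j\|v_j\|^2}=h(w,\Gamma):=\ln|\braket w\psi|^2-\sum_j\ln\bra{w_j}\Gamma_j\ket{w_j}.
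\end{equation}
The function $h$ is smooth on $\Omega\times\mathcal P$, where $\Omega=\{w\in X:\braket w\psi\neq0\}$ and $\mathcal P$ is the manifold of $n$-tuples of positive definite matrices. The map $v\mapsto w$ is a diffeomorphism of $X$, so it preserves critical points and their nondegeneracy. Moreover,
\begin{equation}
\bra{v_{\widehat{1j}}}K\ket\psi=(K_1\otimes K_j)\braket{w_{\widehat{1j}}}{\psi},
\end{equation}
so the Schmidt ranks on the two sides agree. The map $(K_1,\dots,K_n)\mapsto\Gamma$ is a submersion, by the polar decomposition, and preimages of null sets under submersions are null. It is therefore enough to prove that, for almost all $\Gamma$, every critical point of $h(\cdot,\Gamma)$ is nondegenerate and lies outside $Z$.

\emph{Transversality.} We follow the standard parametric transversality argument~\cite{GP}. Let $D(w,\Gamma)$ be the differential of $h$ with respect to $w$. Fix unit representatives $w_j$, and use the coordinates $w_j+z_j$ with $z_j\perp w_j$. For $\zeta\perp w_j$, the variation $\delta\Gamma_j=\ket{w_j}\bra\zeta+\ket\zeta\bra{w_j}$ changes $D$ at $z=0$, to first order, by the linear form
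\begin{equation}
z\mapsto-\frac{2\re\braket{\zeta}{z_j}}{\bra{w_j}\Gamma_j\ket{w_j}} .
\end{equation}
As $j$ and $\zeta$ vary, these forms span the cotangent space of $\Omega$. Thus $\partial_\Gamma D$ is surjective at every point.

It follows that $\mathcal C=\{(w,\Gamma):D(w,\Gamma)=0\}$ is a smooth manifold with $\dim\mathcal C=\dim\mathcal P$. Its tangent space is given by
\begin{equation}\label{tangent}
H\,\delta w+\partial_\Gamma D\;\delta\Gamma=0,
\end{equation}
where $H$ is the Hessian of $h(\cdot,\Gamma)$. Let $\pi_\Omega$ and $\pi_{\mathcal P}$ be the two projections of $\mathcal C$.

By \eqref{tangent}, the differential of $\pi_{\mathcal P}$ is singular exactly where $H$ is. By Sard's theorem, the $\Gamma$ for which some critical point is degenerate form a null set.

Equation \eqref{tangent} can be solved for $\delta\Gamma$ whatever $\delta w$ is, so $\pi_\Omega$ is a submersion. By Lemma~\ref{lem:Z}, $\pi_\Omega^{-1}(Z\cap\Omega)$ is null in $\mathcal C$. A smooth map between manifolds of equal dimension sends null sets to null sets. Applying this to $\pi_{\mathcal P}$, the $\Gamma$ for which some critical point lies in $Z$ also form a null set.

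Outside these two null sets, every stationary vector of $K\ket\psi$ is regular. At least one exists, since the overlap attains a nonzero maximum on the compact set $X$. Theorem~\ref{thm:criterion} completes the proof. \hfill$\square$

\section{The antisymmetric state}\label{app:anti}

The overlap of $\ket{\mathcal A_n}$ with a product vector is proportional to the conjugated determinant of its factors. Contracting $n-2$ parties with linearly dependent vectors therefore gives zero. Contracting them with independent vectors gives a nonzero antisymmetric vector in $V\otimes V$, where $V$ is the two-dimensional orthogonal complement of their span. This is a singlet. A product across a bipartition separating $i$ from $j$ could only leave that pair in a product state, so $\ket{\mathcal A_n}$ is GME.

Fix a pair $i,j$. In $P_0$ and in the three terms of $C_{ij}$, all other parties apply their effect for input and output $0$. Expand these effects in their eigenvectors. Then $3C_{ij}-P_0$ becomes a nonnegative combination of the values of the same two-party expression on singlets, and it suffices to treat one singlet.

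Compressing the effects of $A_i$ and $A_j$ to $V$ gives qubit effects. For a singlet, $\langle A\otimes B\rangle=\frac12\Tr(A\,\sigma_yB^T\sigma_y)$, and the map $B\mapsto\sigma_yB^T\sigma_y$ is linear and preserves effects and the identity. The claim is thus that, for all effects $A,A',B,B'$,
\begin{equation}\label{trace}
\Tr AB\leq3\big[\Tr A(\id-B')+\Tr(\id-A')B+\Tr A'B'\big].
\end{equation}
Both sides are affine in each effect, and the extreme effects are projectors, so we may assume that all four are projectors. Write
\begin{equation}
AB=A(\id-B')B+AB'(\id-A')B+AB'A'B .
\end{equation}
Multiplying by a projector does not increase the Hilbert-Schmidt norm, so
\begin{equation}
\|AB\|_2\leq\|A(\id-B')\|_2+\|(\id-A')B\|_2+\|B'A'\|_2 .
\end{equation}
For projectors, $\|AB\|_2^2=\Tr AB$. Squaring and using the Cauchy-Schwarz inequality gives \eqref{trace}. \hfill$\square$

\section{Random states of many qubits}\label{app:haar}

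\subsection{A sign condition for violating the seed}

The value of $I_\mu$ is affine in each of the $2n$ effects for outcome $0$, so its maximum is attained with projectors. If one of them is $0$ or $\id$, the two measurements of that party commute. The distribution is then biseparable and a valid $I_\mu$ is not violated. We may thus assume that all $2n$ projectors have rank one.

Choose local orthonormal bases in which outcome $0$ of input $0$ corresponds to $\ket0$, and outcome $0$ of input $1$ to $\gamma_j\ket0+\sigma_j\ket1$, with $\gamma_j,\sigma_j\geq0$ and $\gamma_j^2+\sigma_j^2=1$. Let $\psi_\emptyset$, $\psi_i$ and $\psi_{ij}$ be the amplitudes of the strings $\vec0$, $1_i$ and $1_i1_j$. Multiplying both basis vectors of $A_1$ by a common phase, we can also assume $\psi_\emptyset\geq0$.

\begin{lemma}\label{lem:sign}
In this basis, $\re\psi_{ij}\geq0$ implies $C_{ij}\geq P_0$.
\end{lemma}

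\begin{proof}
We have $P_0=\psi_\emptyset^2$ and $C_{ij}=|d_i|^2+|d_j|^2+|d_{ij}|^2$, where
\begin{equation}
d_i=\gamma_i\psi_i-\sigma_i\psi_\emptyset,\qquad
d_{ij}=\gamma_i\gamma_j\psi_\emptyset+\sigma_i\gamma_j\psi_i+\gamma_i\sigma_j\psi_j+\sigma_i\sigma_j\psi_{ij}.
\end{equation}
Let $r=1-\sigma_i^2\sigma_j^2$. If $r=0$, then $d_i=-\psi_\emptyset$ and the claim holds. Otherwise, eliminating $\psi_i$ and $\psi_j$ gives
\begin{equation}
\gamma_i\gamma_j\,d_{ij}-\sigma_i\gamma_j^2\,d_i-\sigma_j\gamma_i^2\,d_j=r\,\psi_\emptyset+\gamma_i\gamma_j\sigma_i\sigma_j\,\psi_{ij}.
\end{equation}
The real part of the right-hand side is at least $r\psi_\emptyset\geq0$. The squared coefficients on the left-hand side add up to
\begin{equation}
\gamma_i^2\gamma_j^2+\sigma_i^2\gamma_j^4+\sigma_j^2\gamma_i^4=r^2-\gamma_i^2\gamma_j^2\sigma_i^2\sigma_j^2\leq r^2 .
\end{equation}
The Cauchy-Schwarz inequality then gives $r^2\psi_\emptyset^2\leq r^2C_{ij}$.
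\end{proof}

Call the $m$ pairs with $\mu_{ij}=1$ edges. By Lemmas~\ref{lem:beta} and~\ref{lem:sign}, a state does not violate $I_\mu\leq0$ if it has the following property:
\begin{center}
$(*)$\quad in every product orthonormal basis, at least $2m/n$ edges have $\re\psi_{ij}\geq0$.
\end{center}

\subsection{Proof of Theorem \ref{thm:haar}}

A Haar-random state is the normalisation of a vector $G$ with independent complex Gaussian entries of density $e^{-|z|^2}/\pi$. Property $(*)$ does not depend on the normalisation. For $U=(U_1,\dots,U_n)\in\mathrm U(2)^n$, let $G_\emptyset(U)$ and $G_{ij}(U)$ be the amplitudes of $G$ in the product basis formed by the columns of the $U_j$. For fixed $U$ they are again independent Gaussians with the same density. We control all $U$ at once with a net, as is done for product overlaps in Ref.~\cite{GFE}.

Let $\delta=1/(16n^2)$, and take a maximal $\delta$-separated subset of $\mathrm U(2)$ in the operator norm. Every unitary lies within $\delta$ of it. Comparing volumes in the eight-dimensional real space of $2\times2$ matrices shows that it has at most $(1+2/\delta)^8\leq(33n^2)^8$ elements. Let $\mathcal N$ be its $n$th Cartesian power.

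Fix $U\in\mathcal N$. First, $\Pr[|G_\emptyset(U)|>n]=e^{-n^2}\leq e^{-m/4}$. Second, the real part of each amplitude has density at most $1/\sqrt\pi$, so each edge independently satisfies $\re G_{ij}(U)\geq1/4$ with probability
\begin{equation}
p\geq\frac12-\frac1{4\sqrt\pi}>0.35 .
\end{equation}
Let $L$ be the number of such edges. Markov's inequality for $e^{-2L}$ gives
\begin{equation}
\Pr[L<2m/n]\leq e^{4m/n}\big[1-p(1-e^{-2})\big]^m\leq e^{4m/n-0.3m}\leq e^{-m/4},
\end{equation}
where we used $n\geq80$. By the union bound, except with probability \eqref{haarbound}, every $U\in\mathcal N$ satisfies both $|G_\emptyset(U)|\leq n$ and $L\geq2m/n$. Assume this from now on.

Let $\Lambda$ be the largest modulus of the overlap of $G$ with a unit product vector. Move an arbitrary $U$ to a nearest point of $\mathcal N$, one party at a time. Each amplitude then changes by at most $n\delta\Lambda$ in total. Applied to a maximising product vector, this gives $\Lambda\leq n+n\delta\Lambda$, and hence $\Lambda\leq2n$. Each amplitude therefore changes by at most $2n^2\delta=1/8$.

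Thus, for every $U$, at least $2m/n$ edges satisfy $\re G_{ij}(U)\geq1/8$. Property $(*)$ holds for $G$, and also for every vector within distance $1/8$ of it. This proves the bound \eqref{haarbound} and the stability claimed in the main text.

For $\Isym$ we have $m=n(n-1)/2$, and the bound equals $2\exp\{n[8\ln(33n^2)-(n-1)/8]\}$. The square bracket is below $-8$ at $n=1200$ and decreases thereafter. \hfill$\square$

\end{document}
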